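# Short proofs of the Chen–Ngô theorems on the Hitchin morphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ngô proved that the Hitchin morphism of a smooth proper variety factors through a thickening of a spectral base, and that no thickening is needed for $GL_n$. On surfaces, they described its generic fibres for $GL_n$ by means of a Cohen–Macaulay spectral surface. We give short proofs of all three results. The main simplification is that the Cohen–Macaulay spectral surface has a universal property, which yields its construction, its uniqueness and the spectral correspondence in arbitrary families. We also show that the thickening cannot be removed for $G_2$.

## 1. Statements

Let $k$ be algebraically closed of characteristic zero. Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Write $k[\mathfrak g]^G=k[c_1,\dots,c_r]$, with basic invariants $c_i$ homogeneous of degree $e_i$. For $GL_n$ we use the coefficients of the characteristic polynomial.

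Put $V=k^d$. The *commuting scheme* $\mathfrak C\subset\operatorname{Hom}(V,\mathfrak g)=\mathfrak g^d$ is defined by the equations $[\theta_i,\theta_j]=0$. The map
$$h:\mathfrak C\to A=\prod_i S^{e_i}V^*,\qquad \theta\mapsto(c_i\circ\theta)_i,$$
is $G$-invariant and $GL(V)$-equivariant. Let $B'$ be its scheme-theoretic image, and let $B$ be the reduced closure of $h(\mathfrak t^d)$. Both are $GL(V)$-stable.

Let $X$ be a smooth proper connected variety of dimension $d$. A Higgs bundle is a $G$-bundle $E$ with a linear map $\theta:\mathcal T_X\to\operatorname{ad}E$ whose values commute. Applying $h$ in local frames gives the Hitchin morphism from the stack of Higgs bundles,
$$h_X:\mathcal M_X\to\mathcal A_X=\bigoplus_i H^0(X,S^{e_i}\Omega^1_X).$$
The sections that take values in $B$, or in $B'$, form closed subschemes $\mathcal B_X\subset\mathcal B'_X$ of $\mathcal A_X$.

The main results of [CN] are the following three theorems.

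**Theorem 1** ([CN, 4.2, 5.1]). *We have $B'_{\rm red}=B$. The morphism $h_X$ factors through $\mathcal B'_X$, which is a thickening of $\mathcal B_X$. The map $\mathfrak t^d/W\to B$ is finite and bijective, so $h$ induces a canonical invariant map $\mathfrak C(k)\to(\mathfrak t^d/W)(k)$.*

**Theorem 2** (containing [CN, 3.3] and the $GL_n$ part of [CN, 4.2]). *For $G=GL_n$ the natural maps $\mathfrak t^d/W\to\mathfrak C/\!/G\to B'$ are isomorphisms. In particular $\mathfrak C/\!/G$ is reduced and normal, $B'=B$, and $h$ defines a spectral data morphism $\mathfrak C\to\mathfrak t^d/W$.*

Now let $G=GL_n$ and $d=2$. We view $b\in\mathcal A_X(k)$ as a polynomial depending on a tangent vector $v$:
$$\chi_v(\lambda)=\lambda^n-b_1(v)\lambda^{n-1}+\dots+(-1)^nb_n(v).$$
Put $K=k(X)$. Since $\mathfrak t^d\to B$ is surjective, $b$ lies in $\mathcal B_X(k)$ exactly when
$$\chi_v(\lambda)=\prod_{i=1}^n(\lambda-\alpha_i(v))\tag{1}$$
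for covectors $\alpha_i$ defined over $\overline K$. By definition, $b\in\mathcal B_X^\heartsuit(k)$ if the $\alpha_i$ are distinct. The analogous factorization at a closed point $x$ gives a $0$-cycle $b(x)$ in $T_x^*X$.

From now on $v=s_1v_1+s_2v_2$, where $v_1,v_2$ is a local frame of $\mathcal T_X$ and $s_1,s_2$ are indeterminates. Define
$$\mathcal Q=\operatorname{Sym}\mathcal T_X\big/\bigl(\text{coefficients of }\chi_v(v)\text{ as a polynomial in }s_1,s_2\bigr).$$
This algebra is independent of the frame. It is coherent, because each $v_j$ satisfies the monic equation $\chi_{v_j}(v_j)=0$. The scheme $Z=\operatorname{Spec}\mathcal Q\subset T^*X$ is the spectral cover $X_b^\bullet$ of [CN]. It need not be flat over $X$.

**Theorem 3** ([CN, 7.2, 7.3]). *Let $b\in\mathcal B_X^\heartsuit(k)$.*

1. *There is a finite flat cover $p:Y\to X$ of degree $n$ with an $X$-morphism $Y\to T^*X$ such that, outside a finite subset of $X$, this morphism is a closed immersion and the fibre $Y_x$ has cycle $b(x)$. These data are unique up to unique isomorphism.*
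2. *The surface $Y$ is Cohen–Macaulay. Its map to $T^*X$ factors through a finite surjection $Y\to Z$, which is an isomorphism over a dense open subset of $X$.*
3. *The functor $p_*$ is an isomorphism from the stack of maximal Cohen–Macaulay sheaves of generic rank one on $Y$ to $h_X^{-1}(b)$. Hence $h_X^{-1}(b)$ is nonempty and contains the Picard stack of $Y$, whose translation action extends to $h_X^{-1}(b)$.*

An $S$-point of the first stack in part 3 is a finitely presented $S$-flat sheaf on $Y\times S$ whose geometric fibres are maximal Cohen–Macaulay and have rank one at every generic point.

We do not revisit the supplements in [CN] on normal spectral surfaces and on fibred surfaces.

## 2. Previous proofs and what is new

**Theorem 1.** Chen and Ngô deduce it from Hunziker's restriction theorem [Hu], which rests on work of Richardson, and from a theorem of Losik–Michor–Popov [LMP]. For $GL_n$, the statement on points is known to follow from simultaneous triangularization ([HLM]; see [HLZ, §2.2]). We apply that standard idea to a Borel subalgebra, which removes the theorems of Hunziker and Richardson for every $G$. We also include the short proof of the statement needed from [LMP].

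**Theorem 2.** The isomorphism $\mathfrak t^d/W\cong\mathfrak C/\!/G$ is due to Domokos [Do] and Vaccarino [Va], and to Gan–Ginzburg [GG] for $d=2$. Procesi [P2] gives a short account. The proofs for all $d$ use either multiplicative polynomial laws ([Va], and [CN] following Deligne) or relations among traces ([Do], [P2]). The identification with $B$ is a theorem of Weyl.

We instead write down the inverse as the eigenvalue of symmetric tensors on the determinant tensor. This map is Iversen's linear determinant [Iv], and in this form it is automatically multiplicative. We need neither polynomial laws nor trace relations, and Weyl's theorem comes out as a consequence.

**Theorem 3.** The proof in [CN] computes the fibres of a universal spectral cover and lifts $b$ to a relative Hilbert scheme in codimension one. It compares that lift with the torsion-free quotient of $\mathcal Q$ [CN, Remark 7.1], and applies Serre's extension theorem twice.

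Later, He–Liu treated rank two in all dimensions [HL], and He–Liu–Mok constructed reflexive Higgs sheaves with given spectral data [HLM]. He–Liu–Zhang gave a correspondence for normal covers, again by extension across codimension two [HLZ, §2.4]. The arguments for the correspondence in [CN] and [HLZ] are written for individual Higgs bundles.

Our main simplification is to derive the theorem from one universal property:

> $Y=\operatorname{Spec}\mathcal Q^{\vee\vee}$, and $\mathcal Q\to\mathcal Q^{\vee\vee}$ is the universal homomorphism to a flat $\mathcal O_X$-algebra, commutative or not.

Double duals are familiar as envelopes in module theory (see [Be]). Here, taking another flat cover as the target gives uniqueness, and taking $\mathcal End(E)$ gives the spectral correspondence. No Hilbert scheme or extension theorem is needed. The same argument covers families over nonreduced bases, as an isomorphism of stacks requires.

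Finally, Section 6 gives a negative answer to the question in [CN] of whether $B'=B$ always holds. It is not used in the proofs of Theorems 1–3.

### Standard facts used

- **(F1)** Restriction $k[\mathfrak g]^G\to k[\mathfrak t]^W$ is an isomorphism (Chevalley). Every solvable subalgebra of $\mathfrak g$ is conjugate into a fixed Borel subalgebra $\mathfrak t\oplus\mathfrak n$.
- **(F2)** The algebra $k[\mathfrak{gl}_n^d]^{GL_n}$ is generated by traces of words in the $d$ matrices [P1]. Taking $GL_n$-invariants preserves surjections.
- **(F3)** A regular local ring of dimension at most two has global dimension at most two.
- **(F4)** Let $p:Y\to X$ be finite flat, with $X$ smooth. A finitely presented sheaf $F$ on $Y\times S$ is $S$-flat with maximal Cohen–Macaulay fibres if and only if $p_*F$ is a vector bundle on $X\times S$. This is the Auslander–Buchsbaum formula together with the fibrewise flatness criterion (EGA IV, 11.3.10).

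## 3. Proof of Theorem 1

Let $\theta\in\mathfrak C(k)$. Its image is an abelian subalgebra, so after conjugation $\theta=\theta_{\mathfrak t}+\theta_{\mathfrak n}$ takes values in $\mathfrak t\oplus\mathfrak n$. A strictly dominant cocharacter fixes $\mathfrak t$ and contracts $\mathfrak n$ to zero. By invariance, $h(\theta)=h(\theta_{\mathfrak t})$. Hence $B'_{\rm red}=B$.

A family of Higgs bundles is, étale locally on $X\times S$, a map to $\mathfrak C$. So $h_X$ factors through $\mathcal B'_X$. Since $X$ is reduced, $\mathcal B'_X(k)=\mathcal B_X(k)$.

For $\ell\in\mathfrak t^*$, the function $\ell(\theta_j)$ on $\mathfrak t^d$ is a root of $\prod_{w\in W}(\lambda-\ell(w\theta_j))$. By (F1), the coefficients of this polynomial are polynomials in the $c_i(\theta_j)$. Thus $\mathfrak t^d\to B$ is finite, and therefore surjective.

If $\theta,\theta'\in\mathfrak t^d$ have the same image, then $\theta'(u)\in W\theta(u)$ for every $u\in V$. So $V$ is the union of the finitely many subspaces $\ker(\theta'-w\theta)$, and it equals one of them. Hence $\theta'\in W\theta$. ∎

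## 4. Proof of Theorem 2

Put $P=\operatorname{Sym}V$ and $R=k[\mathfrak C]$, so that $k[\mathfrak t^d]=P^{\otimes n}$. The universal commuting matrices define a homomorphism $\rho:P\to M_n(R)$. Through $\rho$, the algebra $P^{\otimes n}$ acts factor by factor on $R^n\otimes_R\dots\otimes_RR^n$.

Its subalgebra $\Sigma=(P^{\otimes n})^{S_n}$ commutes with permutations of the factors. It therefore preserves the antisymmetric tensors, which form a free $R$-module with basis
$$\omega=\sum_{w\in S_n}\operatorname{sgn}(w)\,e_{w(1)}\otimes\dots\otimes e_{w(n)}.$$
Here $e_1,\dots,e_n$ is the standard basis of $R^n$. The formula
$$f\cdot\omega=z(f)\,\omega$$
defines an algebra homomorphism $z:\Sigma\to R$. A change of basis only rescales $\omega$, so $z$ takes values in $R^G$.

Reading off the coefficient of $e_1\otimes\dots\otimes e_n$ gives two identities:
$$z(f)|_{\mathfrak t^d}=f,\qquad z\Bigl(\sum_{i=1}^n1^{\otimes(i-1)}\otimes a\otimes1^{\otimes(n-i)}\Bigr)=\operatorname{tr}\rho(a)\quad(a\in P).$$
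By (F2) the traces $\operatorname{tr}\rho(a)$ generate $R^G$, so the second identity shows that $z$ is onto $R^G$. The first then shows that $z$ is an isomorphism, inverse to restriction.

Finally, $P$ is spanned by the powers $u^m$ with $u\in V$. By Newton's identities, $\operatorname{tr}(\rho(u)^m)$ is a polynomial in the coefficients of the characteristic polynomial of $\rho(u)$. Hence the image of $h^*:k[A]\to R$ is $R^G$. That is, $B'=\operatorname{Spec}R^G$. ∎

## 5. Proof of Theorem 3

### The universal property

**Lemma 4.** *Let $F$ be a coherent sheaf on a smooth surface $X$, and put $F^+=F^{\vee\vee}$.*

- **(a)** *The sheaves $F^\vee$ and $F^+$ are vector bundles, and $F\to F^+$ is surjective outside a finite set.*
- **(b)** *If $N$ is flat and quasi-coherent, every multilinear map $F\times\dots\times F\to N$ extends uniquely to a multilinear map $F^+\times\dots\times F^+\to N$.*
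- **(c)** *If $F$ is a commutative $\mathcal O_X$-algebra, then $F^+$ is a commutative $F$-algebra. Every homomorphism from $F$ to a flat quasi-coherent associative $\mathcal O_X$-algebra extends uniquely to a homomorphism from $F^+$.*

*Proof.* (a) A local presentation $\mathcal O^q\to\mathcal O^m\to F\to0$ gives $F^\vee=\ker(\mathcal O^m\to\mathcal O^q)$, which is locally free by (F3). At a point of codimension at most one, $F$ is the sum of a free module and a torsion module, so $F\to F^+$ is surjective there.

(b) Since $N$ is flat and $F^\vee$ is locally free,
$$\mathcal Hom(F,N)=\ker(N^m\to N^q)=F^\vee\otimes N=\mathcal Hom(F^+,N).$$
This proves the linear case. The sheaf $F^\vee\otimes N$ is again flat, so we can repeat the argument one variable at a time.

(c) By (b), the product $F\times F\to F\to F^+$ extends to a product on $F^+$, and a homomorphism $F\to N$ extends linearly to $F^+$. Associativity, commutativity, the unit law and multiplicativity of the extension are identities between multilinear maps with flat target. They hold on $F$, so they hold on $F^+$ by uniqueness. ∎

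### The spectral cover at the generic point

Fix $b\in\mathcal B_X^\heartsuit(k)$. The $\alpha_i$ in (1) are distinct and are defined over a finite extension of $K$. So there are a dense affine open $U\subset X$ and a finite étale cover $U'\to U$ over which they are pairwise disjoint sections of $T^*X$.

**Lemma 5.** *Over $U'$, the scheme $Z$ is the disjoint union of the sections $\alpha_i$.*

*Consequently, if $S$ is affine and $E$ is a vector bundle on $X\times S$ with an action of $\mathcal Q$, then $E=\bigoplus_iE_i$ over $U'\times S$, with $v$ acting on $E_i$ by $\alpha_i(v)$. The Higgs field $\theta$ given by the action satisfies $\det(\lambda-\theta(v))=\chi_v(\lambda)$ on $X\times S$ if and only if every $E_i$ has rank one.*

*Proof.* Let $\xi$ be a point of $T^*X\times_XU'$ with values in a local ring $L$. It lies in $Z$ exactly when
$$\prod_i(\xi-\alpha_i)(v)=0\quad\text{in }L[s_1,s_2].$$
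At most one of these linear forms vanishes modulo the maximal ideal. Each of the others has a unit coefficient, so it is not a zero divisor. Thus the product vanishes exactly when $\xi=\alpha_i$ for some $i$. Closed subschemes with the same points in all local rings are equal, which proves the first assertion.

The decomposition of $E$ follows, and over $U'\times S$ we get
$$\det(\lambda-\theta(v))=\prod_i(\lambda-\alpha_i(v))^{\operatorname{rk}E_i}.$$
The linear factors are distinct at every point, so this equals (1) exactly when all the ranks are one.

An equality over $U'\times S$ holds on all of $X\times S$. Indeed, for an affine open $X_0\subset X$, the map $\mathcal O(X_0)\to\mathcal O(X_0\times_XU')$ is injective, and it stays injective after tensoring over $k$ with $\mathcal O(S)$. ∎

We also use the ordinary Cayley–Hamilton theorem, applied to the single matrix $\theta(v)$ over $\mathcal O_{X\times S}[s_1,s_2]$. It gives:

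> **(CH)** For every family $(E,\theta)$ in $h_X^{-1}(b)$, the action of $\operatorname{Sym}\mathcal T_X$ on $E$ factors through $\mathcal Q$.

### Existence, and part 2

Set $Y=\operatorname{Spec}\mathcal Q^+$. By Lemma 4, $Y$ is finite flat over $X$, hence Cohen–Macaulay. The finite map $Y\to Z\subset T^*X$ is a closed immersion outside a finite subset of $X$. By Lemma 5, $\mathcal Q$ is locally free of rank $n$ over $U$. So $Y=Z$ over $U$, and $Y$ has degree $n$.

Lemma 5, applied to $E=\mathcal Q^+$, shows that this Higgs bundle has characteristic polynomial $\chi$. At a closed point $x$, this says that the cycle of $Y_x$ pushes forward to $b(x)$. The points of $Z_x$ are those of $b(x)$, because $k[s_1,s_2]$ is a domain. Hence $Y\to Z$ is surjective.

### Uniqueness

Let $p':Y'\to X$ be another cover as in part 1. The Higgs bundle $p'_*\mathcal O_{Y'}$ has characteristic polynomial $\chi$ at all but finitely many closed points, hence everywhere. By (CH) and Lemma 4(c), the map $\operatorname{Sym}\mathcal T_X\to p'_*\mathcal O_{Y'}$ factors through a unique homomorphism
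$$\mathcal Q^+\to p'_*\mathcal O_{Y'}.$$
This is a map of vector bundles of rank $n$, surjective outside a finite set. Its determinant vanishes on no divisor, so it is an isomorphism.

### Part 3

Since $p_*$ commutes with base change, it suffices to treat affine $S$. The generic points of each geometric fibre of $Y\times S\to S$ lie over $U$. So, for a sheaf $F$ with $E=p_*F$ locally free, generic rank one means that all the $E_i$ have rank one.

By (F4), (CH) and Lemma 5, the $S$-points of the two stacks are therefore:

- for the Cohen–Macaulay sheaves, vector bundles $E$ on $X\times S$ with an action of $\mathcal Q^+$ and all $E_i$ of rank one;
- for $h_X^{-1}(b)$, vector bundles $E$ on $X\times S$ with an action of $\mathcal Q$ and all $E_i$ of rank one.

The projection $\pi:X\times S\to X$ is affine and flat, so $\pi_*\mathcal End(E)$ is a flat $\mathcal O_X$-algebra. By Lemma 4(c), every action of $\mathcal Q$ extends uniquely to $\mathcal Q^+$.

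If $\varphi:E\to E'$ is $\mathcal Q$-linear, then $a\mapsto\varphi a-a\varphi$ is a linear map from $\mathcal Q^+$ to the flat module $\pi_*\mathcal Hom(E,E')$. It vanishes on $\mathcal Q$, so it is zero by Lemma 4(b). Thus the morphisms agree as well, and $p_*$ is an isomorphism of stacks.

Line bundles on $Y\times S$ belong to the first stack, and they act on it by tensor product. ∎

**Remark.** Lemma 4(a) also gives the theorem of Song and Sun [SS] that $h_X^{-1}(b)\neq\emptyset$ for every $b\in\mathcal B_X(k)$; compare [HLM]. The cycle $\sum_i[\alpha_i]$ is Galois invariant, so it comes from a cycle $\sum m_z[z]$ on $Z_K$. Let $\bar z\subset Z$ be the reduced closure of $z$, and regard $F=\bigoplus_z\mathcal O_{\bar z}^{\oplus m_z}$ as a $\mathcal Q$-module on $X$. Then $F^\vee$ is a Higgs bundle. Its characteristic polynomial is $\chi$ generically, hence everywhere.

## 6. The thickening in Theorem 1 is necessary

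**Proposition 6.** *Let $k=\mathbb C$, $G=G_2$ and $d\ge3$. Then $B'\ne B$ and $\mathfrak C/\!/G$ is not reduced. In particular, Conjectures 3.1 and 3.2 of [CN], which both imply reducedness, fail for $G_2$.*

We use the following theorem of Etingof and Kac [EK], a case of the Cachazo–Douglas–Seiberg–Witten conjecture.

> Let $\mathfrak g$ be of type $G_2$, with Killing form $\kappa$. Let $x,y$ be the two tautological odd elements of $\mathfrak g\otimes\bigwedge(\mathfrak g^*\oplus\mathfrak g^*)$. Let $\Lambda$ be the quotient of the exterior algebra by the coordinates of $[x,x]$, $[x,y]$ and $[y,y]$. Then $\sigma=\kappa(x,y)$ satisfies $\sigma^3\ne0$ in $\Lambda$.

*Proof of Proposition 6.* The Killing form is a basic invariant, so
$$\Delta=\det\bigl(\kappa(\theta_i,\theta_j)\bigr)_{1\le i,j\le3}$$
is the pullback of a function on $A$. That function vanishes on $B$, because $\dim\mathfrak t=2$. By Theorem 1, $\Delta$ is nilpotent on $\mathfrak C$. It remains to show that $\Delta\ne0$.

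Adjoin six free odd variables $\varepsilon_i,\eta_i$ $(1\le i\le3)$ to $\Lambda$. The even part $R$ of the resulting algebra is an ordinary commutative ring. Put
$$\theta_i=\varepsilon_ix+\eta_iy\in\mathfrak g\otimes R\quad(i\le3),\qquad\theta_i=0\quad(i>3).$$
The relations of $\Lambda$ give $[\theta_i,\theta_j]=0$, so $\theta\in\mathfrak C(R)$. Since $\kappa(x,x)=\kappa(y,y)=0$ and $\kappa(y,x)=-\sigma$,
$$\kappa(\theta_i,\theta_j)=-m_{ij}\sigma,\qquad m_{ij}=\varepsilon_i\eta_j+\varepsilon_j\eta_i.$$
Write $u_i=\varepsilon_i\eta_i$. Then
$$m_{ii}=2u_i,\qquad m_{ij}^2=-2u_iu_j\ \ (i\ne j),\qquad m_{12}m_{23}m_{31}=2u_1u_2u_3.$$
So $\det(m_{ij})=(8+12+4)\,u_1u_2u_3$, and
$$\Delta(\theta)=-24\,u_1u_2u_3\,\sigma^3\neq0.\qquad∎$$

If $X$ is an abelian variety of dimension $d$, this $\theta$ defines a constant Higgs field on the trivial bundle over $X\times\operatorname{Spec}R$. So $h_X$ itself does not factor through $\mathcal B_X$.

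Chang [Ch] has observed that a super analogue of the restriction theorem fails for $\mathfrak{so}_7$. We also note that the analogous statement $\sigma^4\neq0$ for $\mathfrak{so}_7$, reported in [EK], appears under the same substitution to conflict with the restriction theorem for orthogonal groups in [SXX]. None of these statements about orthogonal groups is used here.

## References

- [Be] R. Belshoff, *Remarks on reflexive modules, covers, and envelopes*, Beiträge Algebra Geom. 50 (2009), 353–362.
- [Ch] C.-M. Chang, *Super-Chevalley restriction and relative Lie algebra cohomology over the 2|3 algebra*, arXiv:2604.23549.
- [CN] T.-H. Chen, B. C. Ngô, *On the Hitchin morphism for higher-dimensional varieties*, Duke Math. J. 169 (2020); arXiv:1905.04741.
- [Do] M. Domokos, *Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies*, arXiv:0706.2154.
- [EK] P. Etingof, V. Kac, *On the Cachazo–Douglas–Seiberg–Witten conjecture for simple Lie algebras*, arXiv:math/0305175.
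- [GG] W. L. Gan, V. Ginzburg, *Almost-commuting variety, D-modules, and Cherednik algebras*, Int. Math. Res. Pap. (2006).
- [HL] S. He, J. Liu, *On the spectral variety for rank two Higgs bundles*, arXiv:2310.18934.
- [HLM] S. He, J. Liu, N. Mok, *The spectral base and quotients of bounded symmetric domains*, arXiv:2401.15852.
- [HLZ] S. He, J. Liu, S. Zhang, *Local obstructions to the surjectivity of spectral morphisms*, arXiv:2609.17139.
- [Hu] M. Hunziker, *Classical invariant theory for finite reflection groups*, Transform. Groups 2 (1997).
- [Iv] B. Iversen, *Linear Determinants with Applications to the Picard Scheme of a Family of Algebraic Curves*, Lecture Notes in Math. 174, Springer, 1970.
- [LMP] M. Losik, P. Michor, V. Popov, *On polarizations in invariant theory*, J. Algebra 301 (2006).
- [P1] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976), 306–381.
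- [P2] C. Procesi, *Invariants of commuting matrices*, arXiv:1501.05190.
- [SS] L. Song, H. Sun, *On the image of Hitchin morphism for algebraic surfaces: the case $GL_n$*, arXiv:2107.01679.
- [SXX] L. Song, X. Xia, J. Xu, *A higher-dimensional Chevalley restriction theorem for orthogonal groups*, arXiv:2207.03147.
- [Va] F. Vaccarino, *Linear representations, symmetric products and the commuting scheme*, arXiv:math/0602660.
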